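\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{thmold}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Quenching of flames by shear flows with wide plateaus:\\ the critical width and an $L^{3/2}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the amplitude that a periodic shear flow needs in order to extinguish an ignition flame of length $L$. Kiselev and Zlato\v s found two critical widths for the plateaus of the flow. Below the first, an amplitude of order $L$ is enough. Above the second, large flames cannot be extinguished. We settle the range in between, endpoints included. Below the second width the amplitude is of order $L$, unless a plateau at least as wide as the first moves at the mean velocity of the flow, in which case it is of order $L^{3/2}$. At the second width every flame can still be extinguished, but the amplitude grows faster than $L^3$. This characterises the quenching and the strongly quenching profiles of Constantin, Kiselev and Ryzhik, and shows that the two classes differ.
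\end{abstract}

\section{Introduction}

We consider, for large $L$ and $A$, the solution of
\begin{equation}\label{main}
\begin{cases}
T_t+Au(y)T_x=\Delta T+f(T) & \text{for } t>0,\ (x,y)\in\R\times\T,\\
T(0,x,y)=T_0(x):=\one_{[-L,L]}(x),
\end{cases}
\end{equation}
where $\T=\R/h\mathbb Z$. Here $T$ is the temperature of a premixed flame carried by a shear flow of profile $u$ and amplitude $A$. The symmetry $x\mapsto-x$ allows us to take $A\ge0$.

\begin{assumption}
The profile $u\in\mathcal C^1(\T)$ is non-constant and has mean zero. The reaction term $f$ is $K$-Lipschitz on $\R$, positive on $(\theta,1)$ for some $\theta\in(0,1)$, and zero elsewhere.
\end{assumption}

The flame is \emph{quenched} if $T\to0$ uniformly as $t\to+\infty$. We set
$$A_0(L)=\inf\{a\ge0\mid\text{the flame is quenched for every }A\ge a\}\in[0,+\infty].$$
Following Constantin, Kiselev and Ryzhik \cite{CKR}, we call $u$ \emph{quenching} if $A_0(L)$ is finite for every $L$, and \emph{strongly quenching} if $A_0(L)\le CL$. Only large $L$ matter, since $A_0$ is non-decreasing and vanishes for small $L$ (see \eqref{trivial}).

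It was shown in \cite{CKR} that these properties depend on the \emph{plateaus} of $u$, that is, on the maximal non-trivial intervals on which $u$ is constant. Let $p$ be the width of the widest plateau, with $p=0$ if there is none. Let $\ell_1$ be the least $l>0$ for which
\begin{equation}\label{cross}
-\varphi''=f(\varphi)\text{ in }(0,l),\qquad\varphi(0)=\varphi(l)=0
\end{equation}
has a positive solution. The best result known to us is due to Kiselev and Zlato\v s.

\begin{thmold}[\cite{KZ}, Theorems 3.1 and 3.5]
There is $\ell\in[\ell_1,+\infty)$, depending only on $f$, such that the following holds.
\begin{enumerate}[i)]
\item If $p<\ell$, then $u$ is quenching. If $p>\ell$, then it is not.
\item If $p<\ell_1$, then $u$ is strongly quenching.
\end{enumerate}
\end{thmold}

This leaves two questions open. The first is whether $u$ is quenching when $p=\ell$. In \cite{KZ} this is reduced to an extinction problem in a strip, which is not solved there. The second is the size of $A_0(L)$ when $\ell_1\le p\le\ell$, and in particular whether every quenching profile is strongly quenching. In this range a plateau can shelter the flame for a time that grows with $L$, so estimates on bounded time intervals no longer give the answer.

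We answer both questions. Let $F(s)=\int_0^sf$ and
$$E_l(\varphi)=\int_0^l\Big(\frac12\varphi'^2-F(\varphi)\Big),\qquad\ell_2=\max\{l>0\mid E_l\ge0\text{ on }H^1_0(0,l)\}.$$
We will see that $\ell_1<\ell_2$ for every $f$, so the range above is never reduced to a point. Our first result identifies $\ell$ and includes the endpoint.

\begin{thm}\label{thm1}
The profile $u$ is quenching if and only if $p\le\ell_2$. In particular $\ell=\ell_2$.
\end{thm}

The size of $A_0(L)$ is not determined by the widths of the plateaus alone. Call a plateau \emph{resonant} if $u=0$ on it, so that it moves at the mean velocity of the flow. Let $p_0\le p$ be the width of the widest resonant plateau, with $p_0=0$ if there is none.

\begin{thm}\label{thm2}
There are $c,C>0$, depending on $f$ and $u$, such that the following holds for large $L$.
\begin{enumerate}[i)]
\item If $p<\ell_2$ and $p_0<\ell_1$, then $cL\le A_0(L)\le CL$.
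\item If $p<\ell_2$ and $p_0\ge\ell_1$, then $cL^{3/2}\le A_0(L)\le CL^{3/2}$.
\item If $p=\ell_2$, then $A_0(L)/L^3\to+\infty$. If moreover $u\in\mathcal C^\infty$, then $A_0(L)$ grows faster than every power of $L$.
\end{enumerate}
In particular, $u$ is strongly quenching if and only if $p<\ell_2$ and $p_0<\ell_1$.
\end{thm}

The lower bounds hold in a strong sense: no amplitude below them quenches the flame.

\begin{rmq}
The exponent $3/2$ can be understood as follows. In a plateau of width in $[\ell_1,\ell_2)$, the flame burns steadily in its middle and retreats from its ends at a speed of order one. It thus lives for a time of order $L$ and releases an amount of heat of order $L^2$. If the plateau is not resonant, the mean flow carries this heat away. If it is resonant, the heat is removed only by Taylor dispersion, which spreads it over a length $A\sqrt L$. The surrounding temperature then rises by about $L^{3/2}/A$, and the whole channel ignites when this is large.
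\end{rmq}

\subsection*{Some related results}

Without a flow, Kanel' \cite{Ka} proved that short flames die out and long ones spread. Zlato\v s \cite{Z06} showed that a single length separates the two behaviours. Roquejoffre \cite{Ro} extended Kanel's result to a fixed shear flow.

The dependence on the amplitude was first studied in \cite{CKR}, where profiles satisfying a H\"ormander condition outside one small plateau are shown to be strongly quenching. The linear law, and the growth of its constant with the width of a plateau, were observed numerically in \cite{VCKRR}. Reactions without ignition temperature are treated in \cite{Z05}, and cellular flows in \cite{FKR}.

Strong shear flows also accelerate the flames that they do not extinguish. The ratio of the front speed to the amplitude was shown to converge by Hamel and Zlato\v s \cite{HZ} for ignition reactions, and recently by Ding, Zhang and Zhang \cite{DZZ} for bistable ones.

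From \cite{KZ} we borrow one probabilistic lemma, recalled as Lemma \ref{atoms}, and the idea of comparing $T$ with a Dirichlet problem in each plateau. There the comparison carries an error that grows exponentially in time. Here it has to last for times of order $L$, and we achieve this by keeping track of the heat that the plateaus release.

\subsection*{Organisation of the paper}

We first study a flame confined to one plateau, then the transport of the heat that leaves it, and finally we couple the two.
\begin{itemize}
\item Section \ref{widths} compares $\ell_1$ and $\ell_2$.
\item Section \ref{walls} uses integral identities to bound the lifetime of a flame between cold walls, up to and including the width $\ell_2$.
\item Section \ref{linear} contains estimates on the linear equation that are uniform in $A$ and in time.
\item Sections \ref{upper} and \ref{lower} prove the upper and the lower bounds on $A_0(L)$.
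\end{itemize}
Unless otherwise stated, $c$ and $C$ are positive constants that depend only on $f$ and $u$.

\section{The two critical widths}\label{widths}

We will often use that $\int_0^l\varphi'^2\ge4(\max\varphi)^2/l$ for $\varphi\in H^1_0(0,l)$.

\begin{lem}\label{lemwidths}
The widths $\ell_1$ and $\ell_2$ are well defined and $0<\ell_1<\ell_2<+\infty$. Moreover:
\begin{enumerate}[i)]
\item for $l=\ell_1$, problem \eqref{cross} has a positive solution $\varphi_1$, and $m_1:=\max\varphi_1\in(\theta,1)$;
\item $E_l(\varphi)\ge\frac12(1-l^2/\ell_2^2)\int_0^l\varphi'^2$ for all $l>0$ and $\varphi\in H^1_0(0,l)$;
\item for $l=\ell_2$, there is $\varphi_2\not\equiv0$ in $H^1_0(0,l)$ with $E_l(\varphi_2)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
A positive solution of \eqref{cross} has its maximum $m$ in $(\theta,1)$ and satisfies $\frac12\varphi'^2+F(\varphi)=F(m)$. Conversely, each $m\in(\theta,1)$ gives a positive solution on an interval of length
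$$\lambda(m)=2\int_0^m\frac{ds}{\sqrt{2(F(m)-F(s))}}.$$
By continuous dependence for the differential equation, $\lambda$ is continuous. It tends to $+\infty$ as $m$ approaches either of the equilibria $\theta$ and $1$. Hence $\ell_1=\min\lambda>0$, which gives i).

Now minimise $\int_0^1\varphi'^2\big/\big(2\int_0^1F(\varphi)\big)$ over those $\varphi\in H^1_0(0,1)$ with $\int_0^1F(\varphi)>0$. The denominator is at most $2F(1)$ and the numerator is at least $4\theta^2$. Along a minimising sequence the numerator is therefore bounded and the denominator stays away from $0$. So the infimum is positive and attained. By scaling it equals $\ell_2^2$, and ii) and iii) follow.

Being a non-zero minimiser of $E_{\ell_2}$, the function $\varphi_2$ is a positive solution of \eqref{cross}. Let $m$ be its maximum, so that $\lambda(m)=\ell_2$. By Fubini's theorem,
$$\int_0^{\ell_2}\varphi_2'^2=2\int_0^m\sqrt{2(F(m)-F(s))}\,ds=\int_\theta^mf(r)\lambda(r)\,dr.$$
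Thus
$$0=E_{\ell_2}(\varphi_2)=\int_0^{\ell_2}\varphi_2'^2-F(m)\ell_2=\int_\theta^mf(r)\big(\lambda(r)-\ell_2\big)\,dr.$$
Since $\lambda>\ell_2$ near $\theta$, we must have $\lambda<\ell_2$ somewhere. Hence $\ell_1<\ell_2$.
\end{proof}

\section{Flames between cold walls}\label{walls}

For $l>0$, $\sigma\in[0,\theta/4]$ and $a\ge1$, let $W$ solve
\begin{equation}\label{eqW}
\begin{cases}
W_t=\Delta W+f(W+\sigma)&\text{in }\R\times(0,l),\\
W=0&\text{for }y\in\{0,l\},\\
W(0,x,y)=\one_{[-a,a]}(x).
\end{cases}
\end{equation}
Then $W+\sigma$ is a flame between two walls at temperature $\sigma$. By the comparison principle, $W$ is even in $x$, non-increasing in $|x|$, and
\begin{equation}\label{tail}
0\le W\le\min\big(1,e^{(K+1)t+a-|x|}\big).
\end{equation}
We define the lifetime
$$\tau(l,\sigma,a)=\inf\{t\ge0\mid W(t)\le\theta/2\text{ everywhere}\},\qquad\tau(0,\sigma,a)=0.$$
After this time $W$ stays below $\theta/2$. The lifetime is non-decreasing in $l$, by comparison.

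\begin{prop}\label{life}
\begin{enumerate}[i)]
\item If $l<\ell_1$, then $\tau(l,\sigma,a)\le C$ for all small $\sigma$ and all $a\ge1$.
\item If $l<\ell_2$, then $\tau(l,\sigma,a)\le Ca$ for all small $\sigma$ and all $a\ge1$.
\item For every $a\ge1$ there is $\sigma>0$ such that $\tau(\ell_2,\sigma,a)<+\infty$.
\end{enumerate}
In i) and ii), the constant $C$ and the range of $\sigma$ depend only on $f$ and $l$.
\end{prop}

We start with three identities. After an odd reflection across the walls, interior parabolic estimates apply to $W$. For $t\ge1$ they bound $W_t$, $\nabla W$, $D^2W$ and their local H\"older norms by a constant times the right-hand side of \eqref{tail}. The constant depends only on $f$ and $l$. Difference quotients in time also give $\nabla W_t\in L^2_{loc}$. This justifies the computations below. Set
$$E^\sigma_l(\varphi)=\int_0^l\Big(\frac12\varphi'^2-F(\varphi+\sigma)\Big),\qquad\beta(t)=E_l^\sigma\big(W(t,0,\cdot)\big),$$
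$$\mathcal E(t,x)=E^\sigma_l\big(W(t,x,\cdot)\big)+\frac12\int_0^lW_x^2\,dy.$$

\begin{lem}\label{ident}
Let $\iint$ denote integration over $(0,+\infty)\times(0,l)$. For $t\ge1$,
\begin{align}
\iint W_xW_t&=\beta(t),\label{id1}\\
\frac d{dt}\int_0^\infty\mathcal E\,dx&=-\iint W_t^2,\label{id2}\\
\frac d{dt}\int_0^\infty x\,\mathcal E\,dx&=-\beta(t)-\iint xW_t^2.\label{id3}
\end{align}
\end{lem}

\begin{proof}
Multiplying \eqref{eqW} by $W_x$ and integrating in $y$ gives
$$\partial_x\Big(E_l^\sigma\big(W(t,x,\cdot)\big)-\frac12\int_0^lW_x^2\,dy\Big)=-\int_0^lW_xW_t\,dy.$$
We integrate over $x>0$ and use $W_x(t,0,\cdot)=0$ to obtain \eqref{id1}. Multiplying by $W_t$ instead gives
$$\mathcal E_t=\partial_x\int_0^lW_xW_t\,dy-\int_0^lW_t^2\,dy.$$
Integrating this against $1$ yields \eqref{id2}. Integrating it against $x$ and using \eqref{id1} yields \eqref{id3}.
\end{proof}

Localised energy identities of this kind are a standard tool for slow fronts in one-dimensional gradient systems, see Bethuel, Orlandi and Smets \cite{BOS}. The weight $x$ is useful here because the only term without an obvious sign is then $\beta(t)$, which is non-negative when $l\le\ell_2$ and $\sigma=0$.

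\begin{proof}[Proof of Proposition \ref{life}]
i) The function $W$ lies below the solution $w^\sigma(t,y)$ of \eqref{eqW} with initial datum $1$. The solution $w^0$ decreases in time and converges uniformly to a non-negative solution of \eqref{cross}, which must be $0$. So $w^0(t_0)\le\theta/4$ for some $t_0$. By the maximum principle $|w^\sigma-w^0|\le\sigma e^{Kt}$. Hence $\tau\le t_0$ for small $\sigma$.

ii) Let $\varphi\in H^1_0(0,l)$. If $\max\varphi\le\theta/2$, then $E_l^\sigma(\varphi)=\frac12\int\varphi'^2\ge0$. Otherwise Lemma \ref{lemwidths} ii) gives, for small $\sigma$,
$$E_l^\sigma(\varphi)\ge\frac12\Big(1-\frac{l^2}{\ell_2^2}\Big)\frac{\theta^2}l-\sigma l\max f\ge\beta_0>0,$$
where $\beta_0$ depends only on $f$ and $l$. Thus $\mathcal E\ge0$. Since the maximum of $W(t)$ is reached on $x=0$, we also have $\beta(t)\ge\beta_0$ for $1\le t<\tau$.

By monotonicity in $x$, we have $\iint W_x^2\le l\,\|W_x\|_\infty\le C$. So \eqref{id1} and the Cauchy--Schwarz inequality give $\iint W_t^2\ge\beta_0^2/C$ for $1\le t<\tau$. Finally $\int_0^\infty\mathcal E(1,x)\,dx\le Ca$, and \eqref{id2} yields $\tau\le Ca$.

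iii) Let $l=\ell_2$. We first take $\sigma=0$ and assume by contradiction that $\tau=+\infty$. Now $\mathcal E\ge0$ and $\beta\ge0$, so \eqref{id2} and \eqref{id3} give
\begin{equation}\label{moment}
\sup_{t\ge1}\int_0^\infty x\,\mathcal E\,dx<+\infty,\qquad\int_1^\infty\Big(\beta(t)+\iint W_t^2\Big)dt<+\infty.
\end{equation}

The first bound confines the flame. Indeed, for each $t\ge1$ there is $r(t)>0$ with $\max_yW(t,r(t),y)=\theta/2$. By the gradient bound there is a fixed $d>0$ such that $\max_yW\in[\theta/4,\theta/2]$ for $x\in[r(t),r(t)+d]$. On this interval $F(W)=0$, so $\mathcal E\ge\theta^2/(8l)$. It follows from \eqref{moment} that $r(t)\le\bar r$ for some constant $\bar r$.

By the second bound, there are times $t_n\to+\infty$ along which $\beta+\iint W_t^2\to0$. Up to extraction, $W(t_n)$ converges in $\mathcal C^2_{loc}$ to a solution $V$ of $\Delta V+f(V)=0$. The function $\varphi=V(0,\cdot)$ satisfies $\max\varphi\ge\theta/2$ and $E_l(\varphi)=0$. It therefore minimises $E_l$ and solves \eqref{cross}, which forces $\max\varphi>\theta$. We have $V\le\varphi$, with equality on $x=0$, so $V\equiv\varphi$ by the strong maximum principle. This contradicts $V(\bar r,\cdot)\le\theta/2$.

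Hence $\tau(\ell_2,0,a)$ is finite. After that time $W$ solves the heat equation, so $W(t_0)\le\theta/4$ for some $t_0$. We pass to small $\sigma>0$ as in i).
\end{proof}

\section{Estimates on the linear equation}\label{linear}

Let $B$ and $Y$ be independent Brownian motions with generator $\partial^2$, started at $0$ and at $y$. Set $S_s=\int_0^su(Y_r)\,dr$. The semigroup of the linear part of \eqref{main} is
$$P_sg(x,y)=\E_y\,g(x-AS_s+B_s,Y_s).$$
Since $f(T)\le KT$ and the density of $B_t$ is at most $(4\pi t)^{-1/2}$, we have
\begin{equation}\label{trivial}
T(t)\le e^{Kt}P_tT_0,\qquad P_tT_0\le L/\sqrt{\pi t}.
\end{equation}
If $T(t_0)\le\theta$, the equation is linear after $t_0$, and $T(t)\le e^{Kt_0}P_tT_0\to0$. So the flame is quenched if and only if $T(t_0)\le\theta$ for some $t_0$.

Let $\chi$ be a periodic solution of $\chi''=u$. It\^o's formula gives $S_s=\chi(Y_s)-\chi(y)-\int_0^s\chi'(Y_r)\,dY_r$. Therefore
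\begin{equation}\label{fourth}
\E_y|S_s-B_s/A|^4\le C(1+s)^2\qquad\text{for }A\ge1.
\end{equation}

The law of $S_s$ has an atom, which comes from the paths that stay in a plateau. Let
$$\zeta=\sup\{s\ge0\mid u(Y)\text{ is constant on }[0,s]\}.$$

\begin{lem}[\cite{KZ}, Lemmas 2.1 and 2.2]\label{atoms}
Let $0<s_0<s_1$. Then $\Pb_y(|S_s-z|\le\eps,\ \zeta<s)\to0$ as $\eps\to0$, uniformly in $y\in\T$, $z\in\R$ and $s\in[s_0,s_1]$.
\end{lem}

For large times we use the following form of Taylor dispersion. Such estimates are well known under non-degeneracy conditions on $u$, see \cite{CZG}. We need one that allows plateaus, and we prove it with a modified energy in the style of \cite{DMS}.

\begin{lem}\label{taylor}
Let $|\psi|\le1$ and $w_k(s,y)=\E_y\big[e^{-ikS_s}\psi(Y_s)\big]$. There is $\gamma>0$ such that
\begin{alignat}{2}
|w_k(s,y)|&\le Ce^{-\gamma\min(k^2,1)s}&\qquad&\text{for }k\in\R,\label{w1}\\
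|w_k(s,y)-w_k(s,y')|&\le C\big(e^{-\gamma s}+|k|e^{-\gamma k^2s}\big)&&\text{for }|k|\le1.\label{w2}
\end{alignat}
\end{lem}

\begin{proof}
The function $w=w_k$ solves $w_s=w_{yy}-ikuw$. Let $\langle\cdot\rangle$ denote the mean over $\T$, and set $\|w\|^2=\langle|w|^2\rangle$, $\alpha=\langle w\rangle$ and $\alpha_1=\langle uw\rangle$. Then
$$\frac d{ds}\|w\|^2=-2\|w_y\|^2,\qquad\dot\alpha=-ik\alpha_1,\qquad\dot\alpha_1=-\langle u'w_y\rangle-ik\langle u^2w\rangle.$$
Since $\langle u\rangle=0$, the Poincar\'e inequality gives $|\alpha_1|+|\langle u^2w\rangle-\langle u^2\rangle\alpha|\le C\|w_y\|$. Hence
\begin{align*}
k\frac d{ds}\operatorname{Im}(\bar\alpha\alpha_1)&=k^2|\alpha_1|^2-k\operatorname{Im}\big(\bar\alpha\langle u'w_y\rangle\big)-k^2\operatorname{Re}\big(\bar\alpha\langle u^2w\rangle\big)\\
&\le-\frac12k^2\langle u^2\rangle|\alpha|^2+C(1+k^2)\|w_y\|^2.
\end{align*}
For a small $\nu>0$ independent of $k$, the quantity
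$$\mathcal H=\|w\|^2+\frac{\nu k}{1+k^2}\operatorname{Im}(\bar\alpha\alpha_1)$$
is comparable to $\|w\|^2$. As $\|w\|^2\le|\alpha|^2+C\|w_y\|^2$, it satisfies $\dot{\mathcal H}\le-c\min(k^2,1)\mathcal H$. This gives \eqref{w1}, because $|w|\le1$ and $|w(s+1,\cdot)|\le e^{\partial_y^2}|w(s,\cdot)|\le C\|w(s)\|$.

For \eqref{w2}, we write
$$w(s)=e^{s\partial_y^2}\psi-ik\int_0^se^{(s-r)\partial_y^2}\big(uw(r)\big)\,dr.$$
The oscillation of $e^{s\partial_y^2}g$ is at most $Ce^{-\gamma_0s}\|g\|_\infty$, where $\gamma_0=(2\pi/h)^2$. We conclude with \eqref{w1}, taking $\gamma\le\gamma_0/2$.
\end{proof}

Let $\Lambda(x)=(1-|x|)_+$. We have $\Lambda(x)=\int\hat\Lambda(k)e^{ikx}dk$, with $0\le\hat\Lambda\le1$ and $\int\hat\Lambda=1$. Since $\one_{|x|\le\eps}\le2\Lambda(x/2\eps)$, estimate \eqref{w1} with $\psi=1$ gives
\begin{equation}\label{conc}
\Pb_y(|S_s-z|\le\eps)\le4\eps\int\hat\Lambda(2\eps k)|w_k(s,y)|\,dk\le C\Big(\frac\eps{\sqrt s}+e^{-\gamma s}\Big).
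\end{equation}
Combining this with Lemma \ref{atoms}, we obtain for every $s_0>0$
\begin{equation}\label{q}
q_{s_0}(\eps):=\sup_{s\ge s_0,\ y,\ z}\Pb_y(|S_s-z|\le\eps,\ \zeta<s)\longrightarrow0\quad\text{as }\eps\to0.
\end{equation}

The next lemma bounds the heat received from a source of length $\eps A$ that moves at velocity $Av$. This is where resonance appears.

\begin{lem}\label{occup}
Let $v\in\R$, $\eta>0$ and $Z_s=S_s-vs-B_s/A$. There is $\eps_0=\eps_0(u,v,\eta)>0$ such that
$$\int_I\Pb_y(|Z_s-z|\le\eps)\,ds\le\E_y\zeta+\eta+C\eps\sqrt{|I|}\;\one_{v=0}$$
for all $\eps\le\eps_0$, $A\ge1$, $y\in\T$, $z\in\R$ and all bounded intervals $I\subset[0,+\infty)$.
\end{lem}

\begin{proof}
Let $0<s_0<1<N$ and $\eps\le1$. Conditioning on $B$, we see that the times $s\le N$ contribute at most $\E_y\zeta+s_0+Nq_{s_0}(\eps)$. If $v=0$, then by \eqref{conc} the times $s\ge N$ contribute at most $C(\eps\sqrt{|I|}+e^{-\gamma N})$.

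Now let $v\ne0$. We claim that
\begin{equation}\label{green}
\int_0^\infty\Pb_y(|Z_s-z|\le r)\,ds\le C_vr\qquad\text{for }r\ge1.
\end{equation}
By the strong Markov property at the first time when $|Z_s-z|\le r$, it is enough to bound $\int_0^\infty\Pb_y(|Z_s|\le2r)\,ds$ uniformly in $y$. For $s\ge1+4r/|v|$, the event $|Z_s|\le2r$ implies $|S_s-B_s/A|\ge|v|s/2$. By \eqref{fourth} its probability is at most $C_vs^{-2}$, which proves \eqref{green}.

For $s\ge N$, we condition on $B$ and on $Y$ up to time $s-N$. We apply \eqref{conc} to the increment $S_s-S_{s-N}$, whose modulus is at most $N\|u\|_\infty$. This gives
$$\Pb_y(|Z_s-z|\le\eps)\le C(\eps+e^{-\gamma N})\,\Pb_y\big(|Z_s-z|\le2N\|u\|_\infty+1\big).$$
By \eqref{green}, the times $s\ge N$ contribute at most $C_vN(\eps+e^{-\gamma N})$.

In both cases we conclude by choosing $s_0$ small, $N$ large, and then $\eps_0$ small.
\end{proof}

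\section{Proof of the upper bounds}\label{upper}

We now show that, for large $A$, the rest of the channel acts on each plateau as a cold wall during the whole life of the flame.

\begin{prop}\label{couple}
For every $\sigma\in(0,\theta/4]$ there is $\eps_\sigma\in(0,1]$, independent of $L$, with the following property. Set
$$\tau=\tau(p,\sigma,L+1),\qquad\tau_0=\tau(p_0,\sigma,L+1),\qquad R=L+1+(K+1)\tau+\ln(2/\theta).$$
If $\tau<+\infty$ and $R\sqrt{1+\tau_0}\le\eps_\sigma A$, then the flame is quenched.
\end{prop}

\begin{proof}
Choose $t_1\in(0,1]$, and then $\delta>0$, such that
$$e^K\,\Pb(|B_{t_1}|\ge1)\le\frac\sigma2,\qquad e^K\frac{\delta^2}{2t_1}\le\frac\sigma8,\qquad\frac{h\delta}2\max f\le\frac\sigma8.$$
Let $J_1,\dots,J_n$ be the plateaus of width at least $\delta$, so that $n\le h/\delta$. Let $v_j$ be the value of $u$ on $J_j$, and let $\Gamma$ be the complement in $\T$ of the interiors of the $J_j$. If $y\in\Gamma$, then almost surely $\zeta$ is at most the exit time of $Y$ from $(y-\delta,y+\delta)$. Hence
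\begin{equation}\label{exit}
\E_y\zeta\le\delta^2/2\qquad\text{for }y\in\Gamma.
\end{equation}
Set $\eps=R/A$. By assumption $L/A\le\eps\le\eps_\sigma$, $\eps\sqrt{\tau_0}\le\eps_\sigma$ and $A\ge1$.

\medskip\noindent a) \emph{The initial datum.} For $t\ge t_1$, conditioning on $B$ gives
$$P_tT_0(x,y)\le\Pb_y\big(\zeta\ge t,\ |x-Au(y)t+B_t|\le L\big)+q_{t_1}(\eps).$$
By \eqref{q} we may take $\eps_\sigma$ so small that $e^Kq_{t_1}(\eps)\le\sigma/8$. Then \eqref{exit} and Markov's inequality yield
\begin{equation}\label{a1}
e^KP_tT_0\le\sigma/4\qquad\text{on }\R\times\Gamma,\text{ for all }t\ge t_1.
\end{equation}
By \eqref{trivial} and the choice of $t_1$, we also have
\begin{equation}\label{a2}
T(t_1,x,y)\le\sigma\qquad\text{for }y\in J_j\text{ and }|x-Av_jt_1|\ge L+1.
\end{equation}

\medskip\noindent b) \emph{Inside the plateaus.} Suppose that, for some $t\ge t_1$,
\begin{equation}\label{boot}
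T\le\sigma\qquad\text{on }[t_1,t]\times\R\times\Gamma.
\end{equation}
In the variable $x-Av_jt$ there is no advection in $\R\times J_j$. By \eqref{a2} and \eqref{boot}, the function $T-\sigma$ lies there below the solution of \eqref{eqW} with $l=|J_j|$ and $a=L+1$, started at time $t_1$. Set $\tau_j=\tau_0$ if $v_j=0$, and $\tau_j=\tau$ otherwise. By \eqref{tail} and the definition of the lifetime, we get for $t'\in[t_1,t]$
\begin{equation}\label{boxes}
f\big(T(t',x,y)\big)\le\max f\,\sum_{j=1}^n\one_{|x-Av_jt'|\le R}\;\one_{t'\le t_1+\tau_j}.
\end{equation}

\medskip\noindent c) \emph{Outside the plateaus.} Duhamel's formula and \eqref{trivial} give
$$T(t)\le e^KP_tT_0+\int_0^{t-t_1}P_s\big[f(T(t-s))\big]\,ds.$$
We insert \eqref{boxes}. The $j$-th term is $\max f$ times an integral as in Lemma \ref{occup}, with $v=v_j$, $z=x/A-v_jt$ and $|I|\le\tau_j$. Fix $\eta>0$ with $n\eta\max f\le\sigma/16$. If $\eps_\sigma$ is small enough, then \eqref{a1} and \eqref{exit} give on $\R\times\Gamma$
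$$T(t)\le\frac\sigma4+n\max f\,\Big(\frac{\delta^2}2+\eta+C\eps_\sigma\Big)\le\frac\sigma2.$$

So \eqref{boot} implies the same bound with $\sigma/2$ at time $t$. It holds at $t=t_1$ by \eqref{a1}, and $t\mapsto T(t)$ is continuous in $L^\infty$ for $t>0$. Hence \eqref{boot} holds for all $t\ge t_1$. Step b) then gives $T(t_1+\tau)\le\sigma+\theta/2<\theta$ everywhere, and the flame is quenched.
\end{proof}

The upper bounds now follow from Proposition \ref{life}.
\begin{itemize}
\item If $p<\ell_2$, we fix a small $\sigma$. For $L\ge1$ we have $\tau_0\le\tau\le CL$ and $R\le CL$. Hence $A_0(L)\le CL^{3/2}$.
\item If in addition $p_0<\ell_1$, then $\tau_0\le C$. Hence $A_0(L)\le CL$.
\item If $p=\ell_2$, then for each $L$ there is $\sigma>0$ with $\tau<+\infty$. Hence $A_0(L)<+\infty$.
\end{itemize}

\section{Proof of the lower bounds}\label{lower}

\subsection{The linear bound}

We shift $\varphi_1$ so that it is defined on $(-\ell_1/2,\ell_1/2)$. The next lemma rests on the classical corrector of periodic homogenisation.

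\begin{lem}\label{ignite}
There is $C_1>0$ with the following property. If, at some time and for some $x_0$, we have $T\ge m_1$ on $\{|x-x_0|\le C_1(1+A)\}\times\T$, then the flame is not quenched.
\end{lem}

\begin{proof}
Set $b=(1+A^2\|\chi'\|_\infty^2)^{1/2}$ and
$$\Psi(x,y)=\varphi_1\Big(\frac{x-x_0+A\chi(y)}b\Big)\qquad\text{on }\{|x-x_0+A\chi(y)|<b\ell_1/2\}.$$
This domain is contained in $\{|x-x_0|\le C_1(1+A)\}$ for a suitable $C_1$, and $\Psi$ vanishes on its boundary. Since $\chi''=u$, the terms in $\varphi_1'$ cancel, and
$$Au\Psi_x-\Delta\Psi=\frac{1+A^2\chi'^2}{b^2}f(\Psi)\le f(\Psi).$$
Thus $T\ge\Psi$ at all later times, and $\max\Psi=m_1>\theta$.
\end{proof}

At time $0$, this shows that the flame is not quenched for $A\le L/C_1-1$. Theorem \ref{thm2} i) is proved.

\subsection{Resonant plateaus}

\begin{prop}\label{resonant}
If $p_0\ge\ell_1$ and $L$ is large, then the flame is not quenched for any $A\le cL^{3/2}$.
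\end{prop}

\begin{proof}
By Lemma \ref{ignite} we may assume $A\ge1$. After a translation, $u=0$ on $[-\ell_1/2,\ell_1/2]$.

\medskip\noindent a) \emph{The plateau burns for a time of order $L$.} In the strip $|y|<\ell_1/2$, the function $D=\varphi_1(y)-T$ satisfies $D_t-\Delta D\le K|D|$. It is non-positive on the sides, and $D(0)\le\one_{|x|>L}$. Hence
$$D\le2e^{(K+1)t-L}\cosh x.$$
Set $t_L=L/(4(K+1))$. Then $D\le2e^{-L/4}$ for $t\le t_L$ and $|x|\le L/2$. So there is a fixed interval $J'$ around $0$ such that, for large $L$,
\begin{equation}\label{hot}
T\ge\theta':=\frac{\theta+m_1}2\qquad\text{on }[0,t_L]\times[-L/2,L/2]\times J'.
\end{equation}

\medskip\noindent b) \emph{The heat accumulates.} Fix a Lipschitz function $\psi\not\equiv0$, supported in $J'$, with $0\le\psi\le1$. For a large constant $M$ to be chosen, set
$$\eps=\frac M{\sqrt{t_L}},\qquad r=\eps A,\qquad g(x,y)=\Lambda(x/r)\psi(y),\qquad G(t)=\int_0^tP_sg\,ds.$$
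We assume that $r\le L/2$, which is a condition of the form $A\le cL^{3/2}/M$. We also take $L$ so large that $t_L\ge1$, $\eps\le1$ and $\eps\ln(1+t_L)\le1$. The constants in this step do not depend on $M$.

The integral of $P_sg$ over $\R\times\T$ equals $r\int\psi$. For $s\le t_L$, \eqref{fourth} shows that its integral over $\{|x|>r+\rho\}$ is at most
$$r\int_\T\Pb_y(|AS_s-B_s|>\rho)\,dy\le CrA^2t_L/\rho^2.$$
Since $r\le A$, at least half of the mass of $G(t_L)$ lies in $\{|x|\le CA\sqrt{t_L}\}$. Therefore
\begin{equation}\label{big}
G_*:=\sup G(t_L)\ge\frac{c\,r\,t_L}{A\sqrt{t_L}}=cM.
\end{equation}

On the other hand, $G(t_L)$ varies little over distances of order $A$. With the notation of Lemma \ref{taylor},
$$P_sg(x,y)=\int\eps\hat\Lambda(\eps k)\,e^{ikx/A-k^2s/A^2}\,w_k(s,y)\,dk.$$
Let $|x-x'|\le2C_1A$ and $y,y'\in\T$. We use \eqref{w1} for $|k|\ge1$. For $|k|\le1$ we use \eqref{w1}, \eqref{w2} and $|e^{ikx/A}-e^{ikx'/A}|\le2C_1|k|$. This gives
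$$|P_sg(x,y)-P_sg(x',y')|\le Ce^{-\gamma s}+C\eps\int_{-1}^1|k|e^{-\gamma k^2s}dk\le Ce^{-\gamma s}+\frac{C\eps}{1+s}.$$
The integral of the right-hand side over $[0,t_L]$ is bounded by a constant. Choosing a point $(x_0,y_0)$ where $G(t_L)\ge G_*-1$, we obtain
\begin{equation}\label{flat}
G(t_L)\ge G_*-C\qquad\text{on }\{|x-x_0|\le2C_1A\}\times\T.
\end{equation}

\medskip\noindent c) \emph{The channel ignites.} Let $m'=(1+m_1)/2$ and $\kappa=\min_{[\theta',m']}f>0$. By \eqref{big}, we can fix $M$ so large that
$$m'/G_*\le\kappa\qquad\text{and}\qquad m'(1-C/G_*)\ge m_1,$$
where $C$ is the constant in \eqref{flat}. The function $U=m'G/G_*$ vanishes at $t=0$. For $t\le t_L$ it satisfies $U\le m'$ and
$$U_t+AuU_x-\Delta U\le\kappa g.$$
At a point where $T<U$ we have $T<m'$, so $f(T)\ge\kappa g$ by \eqref{hot}. The maximum principle gives $T\ge U$ up to time $t_L$. By \eqref{flat}, $T(t_L)\ge m_1$ on $\{|x-x_0|\le2C_1A\}\times\T$. Since $A\ge1$, Lemma \ref{ignite} applies.
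\end{proof}

This completes the proof of Theorem \ref{thm2} ii).

\subsection{Plateaus of critical width}

Suppose that $u$ takes a constant value $v$ on an interval $J$ of length $\ell_2$. Set $d(y)=\operatorname{dist}(y,J)$ and
$$\omega(\delta)=\max\{|u(y)-v|\mid d(y)\le\delta\}.$$
We show that a finite amplitude leaves the flame a little more room than $J$.

\begin{prop}\label{critical}
There are $c,C>0$ such that, for all small $\delta>0$, the flame is not quenched if $L\ge C/\delta$ and $A\delta^2\omega(\delta)\le c$.
\end{prop}

\begin{proof}
We work in the frame moving at velocity $Av$. Let $Q=(-\rho,\rho)\times\{d<\delta\}$ and $\mu=c_1\delta$, where $\rho$ and $c_1$ are chosen below. Let $\Phi$ minimise
$$\int_Q\Big(\frac12|\nabla\Phi|^2-F(\Phi-\mu)\Big)$$
over $H^1_0(Q)$. A minimiser exists because $F$ is bounded.

Let $\varphi$ be the dilation of $\varphi_2$ to the interval $\{d<\delta\}$, whose length is $l=\ell_2+2\delta$. Since $E_{\ell_2}(\varphi_2)=0$,
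$$E_l(\varphi)=\Big(\frac{\ell_2}l-\frac l{\ell_2}\Big)\int_0^{\ell_2}F(\varphi_2)\le-c\delta.$$
Replacing $F(\varphi)$ by $F(\varphi-\mu)$ adds at most $\mu l\max f$, so a bound of the same form remains true for a small fixed $c_1$. The test function $\min(1,\rho-|x|)\varphi(y)$ thus has energy at most $C-c\delta(\rho-1)$. This is negative for $\rho=C/\delta$ with $C$ large. For this choice,
$$-\Delta\Phi=f(\Phi-\mu),\qquad0\le\Phi\le1+\mu,\qquad\max\Phi>\theta+\mu.$$

By odd reflection across the sides of $Q$ and Schauder estimates, $\Phi$ is bounded in $\mathcal C^2(\overline Q)$ independently of $\delta$. Both $\Phi$ and $\Phi_x$ vanish where $d=\delta$. So in the two layers $\{0<d<\delta\}$ we have $\Phi\le C\delta\le\theta$ and $|\Phi_x|\le C\delta$. Now set
$$\Psi=\Phi-\mu\Big(1-\frac{d(y)^2}{\delta^2}\Big)\in\mathcal C^{1,1}(\overline Q).$$
Then $\Psi\le0$ on $\partial Q$, $\Psi\le1$ and $\max\Psi>\theta$. For $y\in J$ we have $u=v$ and $-\Delta\Psi=f(\Psi)$. In the layers,
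$$A(u-v)\Psi_x-\Delta\Psi\le CA\,\omega(\delta)\,\delta-\frac{2c_1}\delta\le0\le f(\Psi)$$
as soon as $A\delta^2\omega(\delta)\le c$. So $\Psi$ is a stationary subsolution in $Q$. If $L\ge\rho$, it lies below $T_0$, hence below $T$ at all times.
\end{proof}

If $p>\ell_2$, we choose $J$ in the interior of a plateau. Then $\omega(\delta)=0$ for small $\delta$, and long flames are not quenched for any $A$. Together with Section \ref{upper}, this proves Theorem \ref{thm1}.

If $p=\ell_2$, we let $J$ be a widest plateau and take $\delta=C/L$. This gives
\begin{equation}\label{last}
A_0(L)\ge\frac{cL^2}{\omega(C/L)}.
\end{equation}
As $u'$ vanishes on $J$, we have $\omega(\delta)=o(\delta)$. If $u\in\mathcal C^\infty$, then $\omega(\delta)=O(\delta^N)$ for every $N$. This proves Theorem \ref{thm2} iii).

\medskip

We close with two points that are not decided here. In cases i) and ii) of Theorem \ref{thm2} we obtain the order of $A_0(L)$, but not the convergence of $A_0(L)/L$ or of $A_0(L)/L^{3/2}$. In case iii) we prove that $A_0(L)$ is finite and satisfies \eqref{last}, but we give no matching upper bound. By \eqref{last}, such a bound would have to depend on how flat $u$ is at the edges of the plateau.

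\end{document}
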